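# A short construction of matings between pairs of parabolic rational maps and free products of finite cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullett, Lomonaco and Ratis Laude proved that a pair $(f,g)$ of parabolic rational maps of degrees $p,q$, with $K(g\circ f)$ connected, can be mated with the parabolic representation of $C_{p+1}*C_{q+1}$ by an algebraic correspondence. We give a simpler proof. We place both filled Julia sets in one sphere, in coordinates where the conjugacy with the group is given near the cusps by elementary formulas. After straightening, we write down two polynomials as products over finite orbits. The composition of their deleted covering correspondences is the mating. We also give a short algebraic proof that every such mating factors in this way.

## 1. Introduction

### 1.1. The theorem

Fix integers $p,q\ge2$. Let $\mathcal P_d$ be the class of rational maps of degree $d$ that have the form $z+c+O(1/z)$ at $\infty$, with $c\neq0$. Let $\mathrm{Per}_1^d(1)\subset\mathcal P_d$ consist of the maps $R$ whose immediate parabolic basin at $\infty$ is completely invariant. The complement of this basin is the *filled Julia set* $K(R)$.

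Let $\rho,\sigma$ be counterclockwise hyperbolic rotations of the upper half-plane $\mathbb H$, through $2\pi/(p+1)$ and $2\pi/(q+1)$, whose product is parabolic. This pair is unique up to conjugacy. It generates the triangle group $\Gamma_{p,q}\cong C_{p+1}*C_{q+1}$.

We use the terminology of [BLLM, BLR]. A *polygon* is a closed Jordan disc with piecewise smooth boundary, and its break points are its *corners*. A *pinched polygon* is a connected finite union of polygons, any two of which share at most one point, called a *pinched point*. A holomorphic map $W'\to W$ between open sets is *pinched polynomial-like* if:

- $\overline W$ is a polygon and $\overline{W'}\subset\overline W$ is a pinched polygon;
- $\partial W'\cap\partial W$ is the set of corners of $\overline W$, and these are corners of $\overline{W'}$;
- the map is a branched covering from each component of $W'$ onto $W$ and extends continuously to the boundary;
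- the corners and pinched points of $\overline{W'}$ are the preimages of the corners of $\overline W$.

A *hybrid conjugacy* between two such maps is a quasiconformal homeomorphism of $\widehat{\mathbb C}$ that matches the corners, conjugates the maps on a pinched neighbourhood of the non-escaping set, and has $\bar\partial=0$ almost everywhere on that set. Ours will be conjugacies on all of $\overline{W'}$.

An algebraic correspondence $F$ of bidegree $(pq,pq)$ is a *mating* between $(f,g)$ and $\Gamma_{p,q}$ if $\widehat{\mathbb C}$ is the disjoint union of completely invariant sets $\Lambda$ and $\Omega$ with the following properties.

**(M1)** $\Lambda=\Lambda_-\cup\Lambda_+$, where $\Lambda_\pm$ are compact and meet in one point. The restrictions $F:\Lambda_-\to\Lambda_-$ and $F^{-1}:\Lambda_+\to\Lambda_+$ are $pq:1$ maps. They extend to pinched polynomial-like branches that are hybrid conjugate to $g\circ f$ and $f\circ g$ respectively.

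**(M2)** $\Omega$ is open, and $F|_\Omega$ is conformally conjugate to the action of $\{\sigma^n\rho^m:1\le n\le q,\ 1\le m\le p\}$ on $\mathbb H$.

For a rational map $P$, the *deleted covering correspondence* $\mathrm{Cov}_0^P$ is the symmetric relation $(P(z)-P(w))/(z-w)=0$.

**Theorem A** ([BLR, Theorem A]). *Let $f\in\mathcal P_p$ and $g\in\mathcal P_q$. Suppose that $g\circ f\in\mathrm{Per}_1^{pq}(1)$ and that $K(g\circ f)$ is connected. Then there is a mating $F$ between $(f,g)$ and $\Gamma_{p,q}$.*

**Theorem B** ([BLR, Theorem B]). *Every mating between a pair $(f,g)$ and $\Gamma_{p,q}$ equals $\mathrm{Cov}_0^Q\circ\mathrm{Cov}_0^P$, where $P,Q$ are rational maps of degrees $p+1,q+1$, each conjugate to a polynomial.*

### 1.2. Previous work

Bullett and Penrose [BP] found the first matings realized by correspondences. Bullett and Lomonaco [BL] treated the modular group and parabolic quadratic maps. Bullett, Lomonaco, Lyubich and Mukherjee [BLLM] mated single parabolic maps of any degree with Hecke groups. They handle the cusps either by Warschawski's theorem or by Lomonaco's invariant arcs, and then lift to a branched cover.

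Luo, Mj and Mukherjee [LMM1] mated $\Gamma_{p,q}$ with pairs of Blaschke products, using David surgery and welding. They mention parabolic rational maps in a remark (see [BLR, §1.3]). Their later paper [LMM2] concerns polynomials, and correspondences that need not be algebraic.

The only proof of Theorem A known to me is that of Bullett, Lomonaco and Ratis Laude [BLR]. It passes from the group to two auxiliary Farey-like maps and matches boundary curves by Riemann maps. It controls these maps by a corner theorem from Pommerenke's book and by Warschawski's theorem on strips. It then glues a sphere from three discs, defines a topological correspondence on it in seven pieces, straightens this correspondence, and applies Chow's theorem.

### 1.3. What is new

The statements are those of [BLR]. The contribution is a simpler proof, based on three changes.

1. **One sphere.** Affine changes of coordinates give $f(z)\approx-z-a$ and $g(z)\approx-z+b$. The two filled Julia sets then lie in the same sphere and meet only at $\infty$. No surfaces are glued, and a single straightening map provides both hybrid conjugacies.

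2. **Explicit formulas at the cusps.** The group is generated by $-1/z-a$ and $-1/z+b$, with the same constants $a,b$. So the conjugacy on the initial tiles can be taken to be $z$ near $\infty$ and $1/z$ near $0$, plus an explicit small correction. The Farey-like maps and both theorems on boundary behaviour of conformal maps are not needed. Neither are Fatou coordinates.

3. **Polynomials first.** We never build a topological correspondence. The product $P(x)=\prod_m\rho^m(x)$ extends to a polynomial by the removable singularity theorem, and $Q$ is obtained in the same way. We then *define* $F=\mathrm{Cov}_0^Q\circ\mathrm{Cov}_0^P$. This replaces the seven-piece definition, its compatibility checks and Chow's theorem.

The scheme of interpolating on tiles, pulling back and straightening is due to Douady and Hubbard [DH], and for correspondences to Bullett and Harvey [BH]. I keep from [BLR] the idea of bounding the tiles by curves at a positive angle to the geodesics. Linear interpolation across strips and the use of symmetric functions are classical devices.

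Theorem A is proved in §§2–4, and Theorem B independently in §5. No result from the literature on matings is used. The Kleinian variants in [BLR] (Theorems C and D there) are not considered.

### 1.4. Tools

We use the measurable Riemann mapping theorem, Weyl's lemma and the quasiconformal removability of smooth arcs (see [A]). We also use the Schoenflies theorem and two standard facts.

**(E)** Let $D,D'$ be bounded Jordan domains whose boundaries consist of finitely many regular $C^1$ arcs meeting without cusps. Every orientation-preserving bi-Lipschitz homeomorphism $\partial D\to\partial D'$ extends to a homeomorphism $\overline D\to\overline{D'}$ that is quasiconformal on $D$. This follows, for instance, from [T, Theorem A]: a bi-Lipschitz embedding of the circle extends to a bi-Lipschitz homeomorphism of the plane.

**(J)** Let $G\subset\widehat{\mathbb C}$ be a connected open set bounded by a finite graph. Then the components of $\widehat{\mathbb C}\setminus\overline G$ are Jordan domains, and the closures of two of them share at most one point. Otherwise a Jordan curve disjoint from $G$ would separate $G$.

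Closures are taken in $\widehat{\mathbb C}$ unless stated otherwise.

## 2. Both maps on one sphere

Put
$$a=2\cos\frac{\pi}{p+1}\ge1,\qquad b=2\cos\frac{\pi}{q+1}\ge1,$$
$$S_+=\{z\ne0:|\arg z|<\pi/3\},\qquad S_-=-S_+,\qquad C_\pm=\mathbb C\setminus S_\pm .$$

Write the given maps as $f_0(z)=z+a_0+O(1/z)$ and $g_0(z)=z+b_0+O(1/z)$. By hypothesis $a_0+b_0\neq0$. For $t>0$ set
$$c=\frac{a+b}{a_0+b_0},\qquad \alpha(z)=cz-t,\qquad \beta(z)=-cz+ca_0-a+t .$$
From now on, $f=\beta\circ f_0\circ\alpha^{-1}$ and $g=\alpha\circ g_0\circ\beta^{-1}$. This changes the two compositions only by affine conjugacies. Uniformly in $t$,
$$f(z)=-z-a+O\Big(\frac1{z+t}\Big),\qquad g(z)=-z+b+O\Big(\frac1{z-t}\Big).$$

Fix $t$ so large that the first error term has modulus less than $1/2$ on $C_-$, and the second has modulus less than $1/2$ on $C_+$. Since $a\sin\frac\pi3$ and $b\sin\frac\pi3$ exceed $1/2$,
$$f(C_-)\subset\operatorname{int}C_+,\qquad g(C_+)\subset\operatorname{int}C_- .\tag{1}$$
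Also, $g\circ f$ increases real parts by more than $1$ on $C_-$, and $f\circ g$ decreases them by more than $1$ on $C_+$.

Hence the parabolic basin $A_-$ of $g\circ f$ consists of the points whose orbits enter $C_-$. Likewise, the basin $A_+$ of $f\circ g$ consists of the points whose orbits enter $C_+$. Put $K_\pm=\widehat{\mathbb C}\setminus A_\pm$. By (1),
$$f^{-1}(K_+)=K_-,\qquad g^{-1}(K_-)=K_+,\qquad K_-\cap K_+=\{\infty\}.$$
By hypothesis $A_-$ and $K_-$ are connected, and so are their images $A_+$ and $K_+$ under $f$. Thus both basins are simply connected.

The reflection $z\mapsto-\bar z$ exchanges the roles of left and right in this setting. We often give an argument for $f$ and use its mirror image for $g$.

**Lemma 1.** *There are Jordan domains $U_\pm$ such that:*

- (a) *$U_\pm$ coincides with $S_\pm$ near $\infty$, the curve $\ell_\pm=\partial U_\pm\setminus\{\infty\}$ is smooth, and $\overline U_-\cap\overline U_+=\{\infty\}$;*
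- (b) *$K_\pm\subset U_\pm\cup\{\infty\}$;*
- (c) *$f^{-1}(\overline U_+)\subset U_-\cup\{\infty\}$ and $g^{-1}(\overline U_-)\subset U_+\cup\{\infty\}$;*
- (d) *$f$ has no critical value in $\overline U_+\setminus K_+$, and $g$ has none in $\overline U_-\setminus K_-$.*

*Proof.* We enlarge the petals $C_\pm$ until they contain the critical values in the basins. Regard $(f,g)$ as one self-map $R$ of the abstract disjoint union $A=A_-\sqcup A_+$. Let $C^\circ=\operatorname{int}C_-\sqcup\operatorname{int}C_+$.

Let $B_0\subset A$ be a finite union of arcs joining the critical values of $R$, and the vertex $0$ of each $C_\pm$, to $C^\circ$. Choose $l\ge1$ with $R^l(B_0)\subset C^\circ$. For $j=0,\dots,l-1$, cover $B_j$ by finitely many open squares that meet it. Take them so small that their union $G_j$ is relatively compact in $R^{-(l-j)}(C^\circ)$, and put $B_{j+1}=R(\overline{G_j})$.

By induction, every component of every $G_j$ meets $C^\circ$. So $G=C^\circ\cup G_0\cup\dots\cup G_{l-1}$ consists of two connected open sets $G_\pm\subset A_\pm$, each bounded by finitely many segments and two rays. By (1) and the construction, $R$ maps the closure of $G$ in $A$ into $G$.

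Let $U_\pm\subset S_\pm$ be the unbounded component of $\mathbb C\setminus\overline{G_\pm}$. It is a Jordan domain by (J). Since $B_0\subset G$, we have (d), and also (a) apart from smoothness.

Let $O$ be a bounded component of $\mathbb C\setminus\overline{G_-}$. The connected set $K_-$ contains $\infty$ and misses $\partial O$, so it misses $\overline O$. This gives (b). It also shows that $f(O)$ is bounded. The boundary of $f(O)$ lies in $f(\partial O)\subset G_+$, so $f(O)$ misses the connected set $\overline U_+\ni\infty$. Thus $f(\mathbb C\setminus U_-)$ misses $\overline U_+$, which is (c).

Finally, round off the finitely many vertices of $\ell_\pm$. Sufficiently small changes near these vertices preserve all the properties. ∎

## 3. The conjugacy with the group

### 3.1. Tiles for the group

We may take
$$\rho(z)=-\frac1z-a,\qquad \tau(z):=\sigma^{-1}(z)=-\frac1z+b .$$
Indeed, $\rho$ fixes $-e^{-i\pi/(p+1)}$ with multiplier $e^{2\pi i/(p+1)}$, the map $\sigma$ fixes $e^{i\pi/(q+1)}$ with multiplier $e^{2\pi i/(q+1)}$, and $\rho\sigma(z)=z-a-b$.

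The positive imaginary axis $I$ is the common side of two ideal polygons. On its left is the $(p+1)$-gon rotated by $\rho$, with vertices
$$\infty,\quad \rho(\infty)=-a,\quad \dots,\quad \rho^p(\infty)=0 .$$
On its right is the $(q+1)$-gon rotated by $\tau$. The images of these two polygons under the group form the usual locally finite tessellation of $\mathbb H$.

Let $N_\pm=\mathbb H\cap\overline S_\pm$, and let $\gamma_\pm$ be its boundary ray in $\mathbb H$, oriented from $0$ to $\infty$. The sets $N_+$ and $N_-$ consist of the points to the right and left of $I$ at hyperbolic distance at least $\delta$ from $I$, for one fixed $\delta>0$. The sets $\rho^m(N_+)$, $1\le m\le p$, lie at distance at least $\delta$ beyond the other sides of the left polygon. They are therefore pairwise disjoint and contained in $\operatorname{int}N_-$. Define
$$X_0=\mathbb H\setminus(S_-\cup S_+),\qquad X_-=N_-\setminus\bigcup_{m=1}^p\rho^m(\operatorname{int}N_+),\qquad X_+=N_+\setminus\bigcup_{n=1}^q\tau^n(\operatorname{int}N_-).$$
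The tile $X_-$ is a closed disc with $p+1$ boundary points removed. Its positively oriented sides are, in order,
$$\gamma_-,\ \rho(\gamma_+),\ \dots,\ \rho^p(\gamma_+).$$

### 3.2. Tiles for the maps

Put $\Omega_0=\widehat{\mathbb C}\setminus(K_-\cup K_+)$ and $M_\pm=\overline U_\pm\setminus K_\pm$. Define
$$Y_0=\mathbb C\setminus(U_-\cup U_+),\qquad Y_-=M_-\setminus f^{-1}(U_+),\qquad Y_+=M_+\setminus g^{-1}(U_-).$$
Then $\Omega_0=M_-\cup Y_0\cup M_+$. Orient $\ell_\pm$ from its lower end to its upper end.

The curve $\ell_+$ is a properly embedded line in the topological plane $A_+$. So its side $M_+$ is a closed topological half-plane. By Lemma 1(c,d), $f^{-1}$ has $p$ branches $f_1,\dots,f_p$ on $M_+$. Their images are disjoint half-planes, closed in $A_-$ and contained in $\operatorname{int}M_-$.

By the Schoenflies theorem, $Y_-$ is therefore also a closed disc with $p+1$ boundary points removed. Number the branches so that its positively oriented sides are, in order,
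$$\ell_-,\ f_1(\ell_+),\ \dots,\ f_p(\ell_+).$$
Number the branches $g_1,\dots,g_q$ of $g^{-1}$ on $M_-$ in the mirror-image way.

### 3.3. Matching the tiles

**Proposition 2.** *There is a quasiconformal homeomorphism $h:\mathbb H\to\Omega_0$ with $h(N_\pm)=M_\pm$ such that, for $1\le m\le p$ and $1\le n\le q$,*
$$h\circ\rho^m=f_m\circ h\ \text{ on }N_+,\qquad h\circ\tau^n=g_n\circ h\ \text{ on }N_- .\tag{2}$$

*Proof.* We first map each $X$-tile to the corresponding $Y$-tile, starting with small neighbourhoods of its ends.

**Step 1: the ends at $\infty$ and $0$.** Let $\chi_-$ be the Lipschitz function equal to $0$ outside $S_-$, to $1$ on $S_--a$, and to $s$ on $\partial S_--sa$ for $0\le s\le1$. Define $\chi_+$ in the same way using $S_+$ and $S_++b$. With $f^{-1},g^{-1}$ denoting the local inverses at $\infty$, put
$$H(w)=w+\chi_-(w)\big[f^{-1}(-w-a)-w\big]+\chi_+(w)\big[g^{-1}(-w+b)-w\big].$$
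Both brackets are holomorphic near $\infty$ and are $O(1/w)$. So $H-\mathrm{id}$ and its derivative tend to $0$ at $\infty$. Hence $H$ is an orientation-preserving bi-Lipschitz homeomorphism between punctured neighbourhoods of $\infty$. It is the identity outside $S_-\cup S_+$, and
$$f(H(w))=-w-a\qquad\text{for large }w\in\overline S_--a.\tag{3}$$
Thus, near $\infty$, it maps $S_-$ onto $U_-$ and $S_--a$ onto $f^{-1}(U_+)$. The mirror statements hold on the right.

On $\mathbb H$, use the coordinate $w=z$ near $\infty$ and the coordinate $w=1/z$ near $0$. In these coordinates:

- the two ends of $X_0$ are the two ends of $\mathbb C\setminus(S_-\cup S_+)$;
- the ends of $X_-$ at $\infty$ and $0$ are the two half-strips of $\overline S_-\setminus(S_--a)$;
- both $\rho$ near $0$ and $\rho^p=\rho^{-1}$ near $\infty$ are given by $w\mapsto-w-a$.

Set $h=H(w)$ on the ends of $X_0$ and $X_\pm$ at $\infty$ and $0$. This maps them onto the two ends of $Y_0$ and the two ends of $Y_\pm$ adjacent to $\ell_\pm$. By (3) and its mirror image, (2) holds along the sides of these half-strips.

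**Step 2: the other ends.** Let $Z\subset\mathbb H$ be the closed region between $\gamma_+$ and $\rho(\gamma_+)=\gamma_--a$. For $1\le m<p$, the end of $X_-$ at $\rho^m(\infty)$ is the image under $\rho^m$ of the end of $Z$ at $\infty$. On the latter define
$$k\big(re^{i\pi(1+s)/3}-sa\big)=re^{i\pi(1+4s)/3}\qquad(0\le s\le1,\ r\text{ large}).$$
The shift $re^{i\pi(1+s)/3}\mapsto re^{i\pi(1+s)/3}-sa$ is increasing on each horizontal segment and has derivative $\mathrm{Id}+O(1/r)$. So $k$ is the inverse of a quasiconformal map, followed by an angular stretch by the factor $4$. It maps the end of $Z$ quasiconformally onto the end of $C_+$. Taking $s=0$ and $s=1$ gives
$$k(z)=z=h(z)\ \text{ for large }z\in\gamma_+,\qquad k(\rho z)=1/z=h(z)\ \text{ for small }z\in\gamma_+.\tag{4}$$

Now $Y_-=\overline U_-\cap f^{-1}(\mathbb C\setminus U_+)$, so the ends of $Y_-$ lie at poles of $f$. Step 1 accounts for those at $\infty$. The finite poles lie in $U_-$, so near them $Y_-$ coincides with $f^{-1}(C_+)$. Hence $f$ maps each remaining end conformally onto the end of $C_+$. This includes multiple poles: a pole of order $j$ carries $j$ ends.

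Let $e_m$ be the inverse of this conformal map for the end between $f_m(\ell_+)$ and $f_{m+1}(\ell_+)$. It equals $f_m$ on the upper boundary ray of $C_+$ and $f_{m+1}$ on the lower one. On the end of $X_-$ at $\rho^m(\infty)$ set
$$h=e_m\circ k\circ\rho^{-m}.$$
By (4), relation (2) holds along both sides of this end. Treat $X_+$ in the mirror-image way.

**Step 3: the compact parts.** Extend $h$ from the ends of $\gamma_\pm$ to diffeomorphisms $\gamma_\pm\to\ell_\pm$. Define it on the other sides of $X_\pm$ by (2). This agrees with Steps 1 and 2.

Cut off the ends of each tile by smooth arcs transversal to its sides. What remains is a compact Jordan region with piecewise smooth boundary and no cusps. On each end of each tile, $h$ is a diffeomorphism up to the sides. So, by our numbering of the sides, $h$ is an orientation-preserving bi-Lipschitz map from the boundary of this region onto the boundary of the corresponding region in the $Y$-tile. Fill in by (E).

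We now have a homeomorphism
$$h:\ X^0:=X_-\cup X_0\cup X_+\longrightarrow Y^0:=Y_-\cup Y_0\cup Y_+,$$
quasiconformal in the interior, which satisfies (2) on $\gamma_\pm$.

**Step 4: pulling back.** Put
$$X^{j+1}=X^0\cup\bigcup_{m=1}^p\rho^m(X^j\cap N_+)\cup\bigcup_{n=1}^q\tau^n(X^j\cap N_-),$$
and define $Y^{j+1}$ in the same way using $f_m$, $g_n$ and $M_\pm$. On both sides, the $p+q$ added pieces are disjoint and are attached along curves where (2) already holds. So (2) extends $h$ inductively to homeomorphisms $X^j\to Y^j$. The dilatation does not increase, because $\rho,\tau,f_m,g_n$ are conformal and the seams are smooth.

Each $X^j$ lies in the interior of $X^{j+1}$, and likewise for $Y^j$. The $X^j$ exhaust $\mathbb H$: applying $\rho^{-m}$ to a point of $\rho^m(N_+)$, or $\tau^{-n}$ to a point of $\tau^n(N_-)$, lowers the finite number of edges of the tessellation separating that point from $I$. The $Y^j$ exhaust $\Omega_0$, because every orbit in the basin $A_\pm$ eventually leaves $\overline U_\pm$. This gives the required map $h:\mathbb H\to\Omega_0$. ∎

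## 4. Proof of Theorem A

### 4.1. Straightening

Let $\mu$ be the Beltrami coefficient of $h^{-1}$ on $\Omega_0$, extended by $0$ on $K_-\cup K_+$. Let $\phi$ be a quasiconformal homeomorphism of $\widehat{\mathbb C}$ with coefficient $\mu$. Put
$$\Omega=\phi(\Omega_0),\qquad\Lambda_\pm=\phi(K_\pm),\qquad V_\pm=\phi(U_\pm),\qquad x_0=\phi(\infty),$$
$$\hat f=\phi\circ f\circ\phi^{-1},\qquad\hat g=\phi\circ g\circ\phi^{-1}.$$
Then $\psi=\phi\circ h:\mathbb H\to\Omega$ is conformal. We use it to let $\rho$ and $\sigma$ act on $\Omega$.

The map $f$ preserves $\mu$ on $f^{-1}(U_+)$. Off $K_-$ this follows from (2), and on $K_-$ it follows from $f(K_-)=K_+$. So $\hat f:\hat f^{-1}(V_+)\to V_+$ is a proper holomorphic map of degree $p$. By (2),
$$\hat f^{-1}(v)=\{\rho v,\dots,\rho^pv\}\qquad(v\in V_+\cap\Omega).\tag{5}$$
The mirror statements hold for $\hat g$.

### 4.2. The two polynomials

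**Lemma 3.** *There is a rational map $P$ of degree $p+1$, conjugate to a polynomial, such that*
$$\mathrm{Cov}_0^P(x)=\{\rho x,\dots,\rho^px\}\ \ (x\in\Omega),\qquad \mathrm{Cov}_0^P(v)=\hat f^{-1}(v)\ \ (v\in\overline V_+).$$

*Proof.* Choose a Möbius coordinate in which the fixed point of $\rho$ in $\Omega$ is $\infty$. This point lies in none of the sets $\psi(\rho^m(N_+))$, $0\le m\le p$. So the disjoint sets $V_+$ and $\hat f^{-1}(V_+)$ are bounded. Counting preimages with multiplicity, define
$$
\begin{aligned}
P(x)&=x\cdot\rho(x)\cdots\rho^p(x) &&(x\in\Omega),\\
P(v)&=v\prod_{\hat f(u)=v}u &&(v\in V_+),\\
P(u)&=P(\hat f(u)) &&(u\in\hat f^{-1}(V_+)).
\end{aligned}
$$
The second expression is holomorphic, because it is a symmetric function of the fibre of a proper holomorphic map. By (5), the three definitions agree on overlaps. Their domains are open and cover the sphere except for the finite set $\hat f^{-1}(x_0)$.

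Outside a small $\rho$-invariant neighbourhood of $\infty$, every factor is bounded. So these finitely many singularities are removable. The only pole is at $\infty$, where each of the $p+1$ factors has a simple pole. Thus $P$ is a polynomial of degree $p+1$.

It is constant on each orbit $\{x,\rho x,\dots,\rho^px\}$, and on each set $\{v\}\cup\hat f^{-1}(v)$ with $v\in V_+$. With finitely many exceptions these sets have $p+1$ distinct points, so they are whole fibres of $P$. This proves both formulas on dense sets, and they hold everywhere by continuity. ∎

In the same way we get $Q$ of degree $q+1$, conjugate to a polynomial, with
$$\mathrm{Cov}_0^Q(x)=\{\sigma x,\dots,\sigma^qx\}\ \ (x\in\Omega),\qquad \mathrm{Cov}_0^Q(v)=\hat g^{-1}(v)\ \ (v\in\overline V_-).$$

### 4.3. The mating

Define
$$F=\mathrm{Cov}_0^Q\circ\mathrm{Cov}_0^P,\qquad\text{so that}\qquad F^{-1}=\mathrm{Cov}_0^P\circ\mathrm{Cov}_0^Q .$$
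Eliminating the middle variable by a resultant shows that $F$ is an algebraic correspondence.

Both factors are symmetric and preserve $\Omega$. Hence $\Omega$ and its complement $\Lambda=\Lambda_-\cup\Lambda_+$ are completely invariant. On $\Omega$ we have
$$F(x)=\{\sigma^n\rho^mx:1\le n\le q,\ 1\le m\le p\},$$
which is (M2).

By Lemma 3 and Lemma 1(c),
$$F^{-1}=(\hat g\circ\hat f)^{-1}\ \text{ on }\overline V_-,\qquad F=(\hat f\circ\hat g)^{-1}\ \text{ on }\overline V_+ .\tag{6}$$
So $F$ has bidegree $(pq,pq)$. The restriction $F:\Lambda_-\to\Lambda_-$ is exactly $\hat g\circ\hat f$, and $F^{-1}:\Lambda_+\to\Lambda_+$ is exactly $\hat f\circ\hat g$. Also $\Lambda_-\cap\Lambda_+=\{x_0\}$.

It remains to exhibit the pinched polynomial-like branches. Let $U'=(g\circ f)^{-1}(U_-)$. By Lemma 1(c), $\overline{U'}\subset U_-\cup\{\infty\}$. The complement of $\overline{U'}$ is $A_-$ minus the $pq$ disjoint closed half-planes $f_m(g_n(M_-))$, so it is an open disc. Hence $\overline{U'}$ is connected, and by (J) it is a pinched polygon. Its corners and pinched points are the preimages of $\infty$. Thus $g\circ f:U'\to U_-$ is pinched polynomial-like, with non-escaping set $K_-$.

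By (6), $\phi$ conjugates this map to a holomorphic branch $\phi(U')\to V_-$ of $F$. The boundary arcs of these domains are the real-analytic curves $\psi(\gamma_-)$ and $\psi(\rho^m\tau^n(\gamma_-))$, so this branch is pinched polynomial-like too. Since $\mu=0$ on $K_-$, the conjugacy $\phi$ is hybrid. The mirror argument applies to $f\circ g$ and $F^{-1}$. This proves (M1), and with it Theorem A. ∎

**Remark (smoothness at the corners).** As in [BLR], the boundary arcs are conformal images of smooth arcs in the hyperbolic plane. If "piecewise smooth" is read as also requiring limiting tangents at the corners, this holds too.

Normalize $x_0=\infty$. By Lemma 3, $P$ and $Q$ have local degree $2$ there. So the branch $T$ of $F^{-1}$ fixing $\infty$ is a product of two local involutions, and has multiplier $1$. For large $z\in\gamma_-$ we have $T(\psi(z))=\psi(z-a-b)$. In particular $T\ne\mathrm{id}$, so $T(\zeta)-\zeta\sim\kappa\zeta^{1-j}$ for some $\kappa\ne0$ and $j\ge1$. Koebe's distortion theorem now gives
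$$-(a+b)\psi'(z)\sim\psi(z-a-b)-\psi(z)\sim\kappa\,\psi(z)^{1-j}.$$
Thus the derivative of $\psi(z)^j$ has a nonzero limit along $\gamma_-$, and the tangent direction of $\psi(\gamma_-)$ converges. The end at $0$ is the same in the coordinate $1/z$. The other arcs are images of this one under branches of the algebraic function $F^{-1}$, whose Puiseux expansions preserve convergence of tangents.

## 5. Proof of Theorem B

The mating just constructed has the required form by definition. For an arbitrary mating $F$, we use only (M2) and the complete invariance of $\Omega$.

Let the group act on $\Omega$, and put the fixed point of $\rho$ at $\infty$. Let $\Phi(z,w)$ be the square-free polynomial defining $F$, and set
$$\Delta(z,z')=\operatorname{Res}_w\big(\Phi(z,w),\Phi(z',w)\big).$$
For $z\in\Omega$ outside a countable set, the roots of $\Delta(z,\cdot)$, listed with multiplicity, are
$$\rho^{-m'}\sigma^{n-n'}\rho^{m}z\qquad(1\le m,m'\le p,\ \ 1\le n,n'\le q).$$
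By uniqueness of normal forms in a free product, each root with $n\ne n'$ has multiplicity $q-1$. The roots with $n=n'$ are the $p+1$ points $\rho^jz$, and each has multiplicity at least $(p-1)q\ge q$.

Let $\Delta_1$ be the product of the distinct irreducible factors of $\Delta$ that have multiplicity at least $q$. For generic $z\in\Omega$, the roots of $\Delta_1(z,\cdot)$ are then exactly $z,\rho z,\dots,\rho^pz$, each simple. The product $P(z)$ of the roots of $\Delta_1(z,\cdot)$ is a rational function of $z$, and it equals $\prod_{j=0}^p\rho^j(z)$ on $\Omega$.

For all but finitely many $z\in\Lambda$, these roots lie in $F^{-1}(F(z))\subset\Lambda$, which is bounded. So $P$ is bounded outside a $\rho$-invariant neighbourhood of $\infty$, and it has a pole of order $p+1$ at $\infty$. As in Lemma 3, $P$ is a polynomial of degree $p+1$ with $\mathrm{Cov}_0^P(z)=\{\rho z,\dots,\rho^pz\}$ on $\Omega$.

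The same argument applied to $F^{-1}$ and $\sigma$ gives $Q$. The algebraic correspondences $F$ and $\mathrm{Cov}_0^Q\circ\mathrm{Cov}_0^P$ agree over the open set $\Omega$, so they are equal. ∎
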